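\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmALPH}{Theorem}
\renewcommand{\thethmALPH}{\Alph{thmALPH}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\dist}{\mathbf d}
\newcommand{\Bsf}{\mathsf B}
\newcommand{\compR}{\mathsf R}
\newcommand{\ct}{\mathrm{ct}}
\DeclareMathOperator{\secfund}{I\mkern-1mu I}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\ninj}{ninj}
\DeclareMathOperator{\conv}{conv}

\title[The normal injectivity radius via convexity]{Lower bounds on the normal injectivity radius via convexity of the squared distance}
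\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the pointwise lower bound of Boldt, G\"uneysu and Pigola for the normal injectivity radius of an embedded hypersurface. It rests on the strict convexity of squared distance functions along the geodesics of the hypersurface, and needs neither radial angle comparison nor a rolling theorem. The same argument
\begin{itemize}
\item improves the constants,
\item requires only an upper bound on the sectional curvature,
\item applies in every codimension.
\end{itemize}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The normal injectivity radius measures how far one can move away from a submanifold before Fermi coordinates break down. Boldt, G\"uneysu and Pigola \cite{BGP} bounded it from below, at a given point of a hypersurface, in terms of the geometry in a ball about that point. They used their bound to estimate graphing radii and to construct conformal metrics of bounded geometry on manifolds with boundary. The purpose of this note is to derive the bound from a single convexity inequality.\vspace{2mm}

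Let $\Sigma$ be an embedded submanifold of a Riemannian manifold $(M^n,g)$, which need not be complete. For $x\in\Sigma$ and $\delta>0$ put
\[
\Sigma_\delta(x)\coloneqq\Sigma\cap\Bsf_\delta(x)\,,\qquad
U_\delta(x)\coloneqq\{v\in N_q\Sigma\mid q\in\Sigma_\delta(x),\ |v|<\delta\}\,.
\]
The \emph{normal injectivity radius} $\ninj^\Sigma(x)$ is the supremum of those $\delta$ for which $\exp$ is defined on $U_\delta(x)$ and maps it diffeomorphically onto its image. We write $\conv(x)$ for the convexity radius of $M$ at $x$, and $\compR^c_\lambda$ for the radius of a sphere with principal curvatures $\lambda$ in the model space of curvature $c$. Slice balls are recalled in Definition~\ref{def:slice}. The main theorem of \cite{BGP} is the following.

\begin{thmALPH}[{\cite[Theorem~A]{BGP}}]\label{thm:A}
Let $x$ be a point of an embedded hypersurface $\Sigma\subseteq M$, and let $s>0$ and $c,\lambda\geq0$. Suppose that $\Bsf_s(x)$ is a precompact regular $\Sigma$-slice ball, that $|\sec|\leq c$ on $\Bsf_s(x)$, and that $|\secfund^\Sigma|\leq\lambda$ on $\Sigma_s(x)$. Then
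\[
\ninj^\Sigma(x)\geq\frac16\min\left\{s,\conv(x),\tfrac65\compR^c_\lambda\right\}.
\]
\end{thmALPH}

The original proof, which is the only one we know of, has four stages. A two-sided comparison theorem for the radial angle is established by following gradient lines of a distance function on $\Sigma$, building on work of Borisenko and Drach (see \cite{Dra}). Hinge comparison and a limiting argument turn it into a local rolling theorem. The rolling theorem gives the injectivity of the normal exponential map. Finally, Warner's comparison theorem \cite{War} gives its regularity. We use none of these steps, and prove the following stronger statement.

\begin{thmALPH}\label{thm:B}
Let $x$ be a point of an embedded submanifold $\Sigma\subseteq M$ of any codimension. Let $c,\lambda\geq0$ and $0<\delta\leq\compR^c_\lambda/3$ be real numbers such that
\begin{itemize}
\item $\Bsf_{2\delta}(x)$ is precompact and strongly convex, with $\sec\leq c$ on it,
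\item $\Sigma_\delta(x)$ is connected and closed in $\Bsf_\delta(x)$,
\item $|\secfund^\Sigma|\leq\lambda$ on $\Sigma_\delta(x)$.
\end{itemize}
Then $\ninj^\Sigma(x)\geq\delta$.
\end{thmALPH}

In the situation of Theorem~\ref{thm:A}, this yields
\begin{equation}\label{eqn:improved}
\ninj^\Sigma(x)\geq\min\left\{\tfrac12s,\ \tfrac12\conv(x),\ \tfrac13\compR^c_\lambda\right\}.
\end{equation}

Here is the idea. The feet of the normal geodesics through a point $p$ are the critical points on $\Sigma$ of $f_p=\frac12\dist(p,\cdot)^2$. Within distance $\compR^c_\lambda$ of $p$, this function is strictly convex along the geodesics of $\Sigma$. We use this fact twice. For $p=x$, it shows that any two points of $\Sigma_\delta(x)$ are joined by a geodesic of $\Sigma$ inside $\Sigma_\delta(x)$. For $p\in\exp(U_\delta(x))$, it then shows that $f_p$ has only one critical point in $\Sigma_\delta(x)$, and that this point is nondegenerate. Uniqueness gives the injectivity of the normal exponential map, and nondegeneracy gives its regularity.\vspace{2mm}

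The ingredients are classical, and only their combination into a proof of Theorem~\ref{thm:A} is claimed as new. The description of normal geodesics and focal points by squared distance functions can be found in \cite[\S6]{Mil}. Restricting the Hessian comparison inequality to a submanifold is a standard device, used for instance by Jorge and Koutroufiotis \cite{JK}. That a proper convex function produces geodesics between given points goes back to Gordon \cite{Gor}; we prove the simple case that we need.

Several related results should be mentioned. In Euclidean space, Boissonnat, Lieutier and Wintraecken \cite{BLW} show that a ball of radius less than the reach of a set meets that set in a geodesically convex subset. Our argument runs in the opposite direction, from geodesic connectedness to a tube. The reach of a compact Euclidean submanifold is determined by its curvature and its bottlenecks \cite[Theorem~3.4]{AKC}, and the connectedness of $\Sigma_\delta(x)$ serves here to exclude the latter. Eldering \cite[Theorem~2.33]{Eld} constructs uniform tubular neighbourhoods of uniformly embedded submanifolds in manifolds of bounded geometry. Alexander and Bishop \cite{AB} give sharp bounds for the \emph{intrinsic} injectivity radius of a subspace in terms of an upper ambient curvature bound and its extrinsic curvature.\vspace{3mm}

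\noindent\emph{Notation and conventions}: Manifolds are smooth and have no boundary. We write $(\cdot,\cdot)$ for $g$, $\dist$ for the distance of $M$, $\Bsf_r(x)$ and $\overline\Bsf_r(x)$ for open and closed balls, and $\gamma_v$ for the geodesic of $M$ with initial velocity $v$. The norm of the second fundamental form is $|\secfund|=\max_{|X|=1}|\secfund(X,X)|$.

A set is \emph{strongly convex} if any two of its points are joined by exactly one minimising geodesic of $M$, and this geodesic lies in the set. Some authors require more, which does no harm here. All we use about the convexity radius is that $\Bsf_r(x)$ is strongly convex for $r<\conv(x)$.

Let $\ct_c(t)=\sqrt c\cot(\sqrt c\,t)$ for $c>0$, and $\ct_0(t)=1/t$. Then $\compR^c_\lambda$ is the smallest positive solution of $\ct_c(t)=\lambda$, with $\compR^0_0=\infty$. In particular $\compR^c_\lambda\leq\pi/(2\sqrt c)$, where $1/0=\infty$, and
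\begin{equation}\label{eqn:ct}
\lambda<\ct_c(t)\leq 1/t\qquad\text{for }0<t<\compR^c_\lambda\,.
\end{equation}
We quote two textbook comparison results, both valid where $\sec\leq c$.
\begin{itemize}
\item A geodesic of length less than $\pi/\sqrt c$ has no conjugate points \cite[Theorem~11.12]{Lee}.
\item The radial distance $t$ in a normal neighbourhood of a point satisfies $\Hess t\geq\ct_c(t)(g-\dd t^2)$ wherever $0<t<\pi/\sqrt c$ \cite[Theorem~11.7]{Lee}.
\end{itemize}

\section{Local convexity of the squared distance}

We begin with two routine lemmas, both of which are also implicit in the argument of \cite{BGP}. They are proved here because $\Sigma$ need not be closed and $M$ need not be complete.

\begin{definition}[\cite{BGP}]\label{def:slice}
Let $\Sigma$ be an embedded hypersurface and $x\in\Sigma$. The ball $\Bsf_r(x)$ is a \emph{$\Sigma$-slice ball} if $\Sigma_r(x)$ is connected and two-sided and $\Bsf_r(x)\setminus\Sigma$ has exactly two components. It is \emph{regular} if all smaller balls about $x$ are $\Sigma$-slice balls as well.
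\end{definition}

\begin{lemma}\label{lem:closed}
If $\Bsf_r(x)$ is a $\Sigma$-slice ball, then $\Sigma_r(x)$ is closed in $\Bsf_r(x)$.
\end{lemma}

\begin{proof}
Let $\Omega_1,\Omega_2$ be the components of $\Bsf_r(x)\setminus\Sigma$, and let $F=\overline\Omega_1\cap\overline\Omega_2$, with closures taken in $\Bsf_r(x)$. Components are relatively closed, so $F\subseteq\Sigma_r(x)$. Since $\Sigma$ has no interior points, the two closures cover the connected ball, so $F\neq\emptyset$. At a point of $F$, take a small coordinate cube which $\Sigma$ meets exactly in its middle slice. The cube meets both $\Omega_i$, so one open half lies in $\Omega_1$ and the other in $\Omega_2$. Hence the whole slice lies in $F$. Thus $F$ is open and closed in the connected set $\Sigma_r(x)$, and $\Sigma_r(x)=F$.
\end{proof}

For the rest of this section, fix $c,\lambda\geq0$, write $\compR=\compR^c_\lambda$, and let $C\subseteq M$ be a precompact, strongly convex open set on which $\sec\leq c$. Consider the open sets
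\begin{align*}
V&\coloneqq\{v\in TC\mid |v|<\compR,\ \gamma_v\text{ is defined on }[0,1]\text{ and }\gamma_v([0,1])\subseteq C\}\,,\\
W&\coloneqq\{(q,p)\in C\times C\mid\dist(q,p)<\compR\}\,,
\end{align*}
and the endpoint map $E:V\to W$, $E(v)=(\gamma_v(0),\gamma_v(1))$.

\begin{lemma}\label{lem:normal}
The map $E$ is a diffeomorphism, and $\gamma_v|[0,1]$ is minimising for every $v\in V$.
\end{lemma}

\begin{proof}
As $\compR\leq\pi/(2\sqrt c)$, there are no conjugate points, so $E$ is a local diffeomorphism. The set $A=\{v\in V\mid |v|=\dist(E(v))\}$ is closed in $V$, and by strong convexity $E$ maps it bijectively onto $W$. Since $V$ is fibrewise star-shaped over $C$, it is connected. It therefore suffices to show that $A$ is open.

Let $v_i\to v\in A$, and choose $w_i\in A$ with $E(w_i)=E(v_i)$. The $w_i$ are bounded and their geodesics stay in the compact set $\overline C$. Hence each accumulation point of $(w_i)$ defines a minimising geodesic with the same endpoints as $\gamma_v$, and so equals $v$. Thus $w_i\to v$. Since $E$ is injective near $v$, we get $v_i=w_i\in A$ for large $i$.
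\end{proof}

It follows that $C\cap\Bsf_{\compR}(p)$ is a normal neighbourhood of each $p\in C$, with radial distance $\dist(p,\cdot)$, and that
\[
f_p(q)\coloneqq\tfrac12\dist(p,q)^2=\tfrac12|E^{-1}(q,p)|^2
\]
is smooth in $(q,p)\in W$. The first variation formula gives $\grad f_p(q)=-E^{-1}(q,p)$. Consequently, if $\Sigma$ is a submanifold, $q\in\Sigma$ and $E(v)=(q,p)$, then
\begin{equation}\label{eqn:critical}
v\in N_q\Sigma\quad\Longleftrightarrow\quad q\text{ is a critical point of }f_p|\Sigma\,.
\end{equation}

The next theorem is the heart of the proof.

\begin{theorem}[Local convexity]\label{thm:convex}
Let $\Sigma\subseteq M$ be an embedded submanifold, $x\in\Sigma$ and $0<\delta\leq\compR$, with $\Bsf_\delta(x)\subseteq C$. Suppose that $S\coloneqq\Sigma_\delta(x)$ is connected and closed in $\Bsf_\delta(x)$, and that $|\secfund|\leq\lambda$ on $S$. Let $p\in C$ satisfy $S\subseteq\Bsf_{\compR}(p)$. Then:
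\begin{enumerate}[(i)]
\item the Hessian of $f_p|S$ in the induced metric is positive definite;
\item any two points of $S$ are joined by a geodesic of $S$;
\item if $y$ is a critical point of $f_p|S$, then $f_p(z)>f_p(y)$ for all $z\in S\setminus\{y\}$. In particular, there is at most one critical point.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Write $t=\dist(p,\cdot)$. Where $0<t<\compR$, Hessian comparison and \eqref{eqn:ct} give
\[
\Hess f_p=\dd t^2+t\Hess t\geq\dd t^2+t\,\ct_c(t)(g-\dd t^2)\geq t\,\ct_c(t)\,g\,.
\]
Since $|\grad f_p|=t$, every unit vector $X$ tangent to $S$ at such a point satisfies
\[
\Hess^Sf_p(X,X)=\Hess f_p(X,X)+(\grad f_p,\secfund(X,X))\geq t\,(\ct_c(t)-\lambda)>0\,.
\]
If $p\in S$, then at $p$ itself the left-hand side equals $1$.

(ii) Join $y,z\in S$ by a piecewise smooth path in $S$, and let $a<\delta$ be the maximum of $\dist(x,\cdot)$ on it. The set $K=S\cap\overline\Bsf_a(x)$ is compact, because $S$ is closed in the precompact ball $\Bsf_\delta(x)$. By the Arzel\`a--Ascoli theorem, there is a shortest path $\sigma$ from $y$ to $z$ within $K$, which we parametrise by arc length. Any two sufficiently close points of $\sigma$ are joined by a minimising geodesic of $S$. By (i), applied with $p=x$, the function $f_x$ is convex along this geodesic, which therefore stays in $K$. Hence $\sigma$ is locally minimising in $S$, and so it is a geodesic of $S$.

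(iii) Let $\sigma$ be a geodesic of $S$ from $y=\sigma(0)$ to $z$. Then $(f_p\circ\sigma)'(0)=0$, and $(f_p\circ\sigma)''>0$ by (i). Hence $f_p(z)>f_p(y)$.
\end{proof}

\section{The normal injectivity radius and rolling balls}

We now deduce the theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $C=\Bsf_{2\delta}(x)$ and $S=\Sigma_\delta(x)$. For $v\in U_\delta(x)$, the geodesic $\gamma_v$ cannot leave the precompact ball $C$ up to time $1$. It is therefore defined on $[0,1]$, and $U_\delta(x)\subseteq V$. Moreover, every $p\in C$ satisfies $S\subseteq\Bsf_{3\delta}(p)\subseteq\Bsf_{\compR}(p)$, so Theorem~\ref{thm:convex} applies to every $p\in C$.

\emph{Injectivity.} Let $v,w\in U_\delta(x)$ with $\exp v=\exp w=p$. By \eqref{eqn:critical}, their base points are critical points of $f_p|S$, so they coincide by Theorem~\ref{thm:convex}(iii). Thus $E(v)=E(w)$, and $v=w$.

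\emph{Regularity.} Let $v_0\in U_\delta(x)$ and $E(v_0)=(q_0,p_0)$. The critical point $q_0$ of $f_{p_0}|S$ is nondegenerate by Theorem~\ref{thm:convex}(i). By the implicit function theorem, it extends to a smooth family of critical points $q(p)$ of $f_p|S$, for $p$ near $p_0$. By \eqref{eqn:critical}, the smooth map $p\mapsto E^{-1}(q(p),p)$ takes values in $N\Sigma$. It is a right inverse of $\exp$ and sends $p_0$ to $v_0$. Hence the differential of $\exp|N\Sigma$ at $v_0$ is surjective, and it is invertible because $\dim N\Sigma=n$.

So $\exp|U_\delta(x)$ is an injective local diffeomorphism, and $\ninj^\Sigma(x)\geq\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} and of \eqref{eqn:improved}]
Let $\delta>0$ be smaller than the right-hand side of \eqref{eqn:improved}. Then $\Bsf_{2\delta}(x)$ is strongly convex and contained in $\Bsf_s(x)$, hence precompact. By regularity, $\Bsf_\delta(x)$ is a $\Sigma$-slice ball. So $\Sigma_\delta(x)$ is connected, and it is closed in $\Bsf_\delta(x)$ by Lemma~\ref{lem:closed}. Theorem~\ref{thm:B} gives $\ninj^\Sigma(x)\geq\delta$, which proves \eqref{eqn:improved}. This implies Theorem~\ref{thm:A}, whose bound is $\min\{s/6,\conv(x)/6,\compR^c_\lambda/5\}$.
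\end{proof}

The local rolling theorem \cite[Theorem~B]{BGP} was not needed above, but it too follows at once. There it is stated under the stronger assumptions $|\sec|\leq c$ and $\frac56r\leq\compR^c_\lambda$.

\begin{corollary}[Local rolling theorem]
Let $x$ be a point of an embedded hypersurface $\Sigma$, and let $c,\lambda\geq0$ and $\frac23r\leq\compR^c_\lambda$. Suppose that $\Bsf_r(x)$ is precompact and strongly convex with $\sec\leq c$ on it, that $\Bsf_{r/3}(x)$ is a $\Sigma$-slice ball, and that $|\secfund|\leq\lambda$ on $\Sigma_{r/3}(x)$. If $q\in\Sigma_{r/3}(x)$, $v\in N_q\Sigma$, $|v|<r/3$ and $p=\exp v\in\Bsf_{r/3}(x)$, then
\[
\overline\Bsf_{|v|}(p)\cap\Sigma_{r/3}(x)=\{q\}\,.
\]
\end{corollary}

\begin{proof}
Take $C=\Bsf_r(x)$ and $\delta=r/3$. Then $v\in V$, so $\dist(p,q)=|v|$, and $q$ is a critical point of $f_p|\Sigma$ by \eqref{eqn:critical}. Since $\Sigma_{r/3}(x)\subseteq\Bsf_{2r/3}(p)\subseteq\Bsf_{\compR}(p)$, the claim follows from Lemma~\ref{lem:closed} and Theorem~\ref{thm:convex}(iii).
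\end{proof}

\begin{remark}
Neither topological assumption in Theorem~\ref{thm:B} can be dropped. For connectedness, consider two nearby parallel lines in $\R^2$. For closedness, consider the piece of a helicoid
\[
\Sigma=\{(\rho\cos\theta,\rho\sin\theta,\varepsilon\theta)\mid 1<\rho<2,\ |\theta|<3\pi\}\subseteq\R^3\,,\qquad x=(\tfrac32,0,0)\,.
\]
For small $\varepsilon>0$, all other assumptions hold with $c=0$, $\lambda=\varepsilon$ and $\delta=4$. However, the next sheet passes within $2\pi\varepsilon$ of $x$, so $\ninj^\Sigma(x)\to0$ as $\varepsilon\to0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AKC} E.~Aamari, J.~Kim, F.~Chazal, B.~Michel, A.~Rinaldo and L.~Wasserman, \emph{Estimating the reach of a manifold}, Electron. J. Stat. \textbf{13} (2019), 1359--1399.

\bibitem{AB} S.~B. Alexander and R.~L. Bishop, \emph{Gauss equation and injectivity radii for subspaces in spaces of curvature bounded above}, Geom. Dedicata \textbf{117} (2006), 65--84.

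\bibitem{BLW} J.-D. Boissonnat, A.~Lieutier and M.~Wintraecken, \emph{The reach, metric distortion, geodesic convexity and the variation of tangent spaces}, J. Appl. Comput. Topol. \textbf{3} (2019), 29--58.

\bibitem{BGP} S.~Boldt, B.~G\"uneysu and S.~Pigola, \emph{Lower bounds on the normal injectivity radius of hypersurfaces and bounded geometries on manifolds with boundary}, arXiv preprint, April 2025.

\bibitem{Dra} K.~Drach, \emph{The Blaschke rolling theorem in Riemannian manifolds of bounded curvature}, arXiv preprint, 2024.

\bibitem{Eld} J.~Eldering, \emph{Persistence of noncompact normally hyperbolic invariant manifolds in bounded geometry}, arXiv:1204.1310.

\bibitem{Gor} W.~B. Gordon, \emph{The existence of geodesics joining two given points}, J. Differential Geom. \textbf{9} (1974), 443--450.

\bibitem{JK} L.~Jorge and D.~Koutroufiotis, \emph{An estimate for the curvature of bounded submanifolds}, Amer. J. Math. \textbf{103} (1981), 711--725.

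\bibitem{Lee} J.~M. Lee, \emph{Introduction to Riemannian manifolds}, 2nd ed., Graduate Texts in Mathematics 176, Springer, 2018.

\bibitem{Mil} J.~Milnor, \emph{Morse theory}, Annals of Mathematics Studies 51, Princeton University Press, 1963.

\bibitem{War} F.~W. Warner, \emph{Extension of the Rauch comparison theorem to submanifolds}, Trans. Amer. Math. Soc. \textbf{122} (1966), 341--356.

\end{thebibliography}

\end{document}
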